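\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\title{A Short Proof of the Rank-Preserving Gaifman Normal Form on Weighted Structures}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Rank-Preserving Gaifman Normal Form}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Finite Model Theory}
\keywords{Gaifman normal form, locality, quantifier rank, weighted structures}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\ngFOW}{\ensuremath{\mathsf{ngFOW}^+}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\deff}{\coloneqq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator{\rad}{rad}
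\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\sca}{sc}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
Van Bergerem, Grohe, Lenz, and Schweikardt recently showed that every formula of the weight logic $\ngFOW$ has a Gaifman normal form of the same rank. The logic includes first-order logic and its extension by modulo counting. We give a short, self-contained proof of their theorem with all of its bounds.

The proof is a single induction in which the local formulas are kept \emph{connected}: they are false whenever their free variables fall into two groups that are far apart. With this invariant, no Feferman--Vaught decomposition is needed. Aggregation is handled by multiplying out a polynomial, and existential quantification by one chain of inequalities between sizes of scattered sets.
\end{abstract}

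\section{Introduction}\label{sec:intro}

\emph{Gaifman's Theorem}~\cite{Gaifman82} makes precise the sense in which first-order logic is local. It rewrites any formula as a Boolean combination of formulas that depend only on a neighbourhood of their free variables and of \emph{basic local sentences}
\begin{equation}\label{eq:bl}
 \exists y_1\cdots\exists y_m\ \Big(\bigwedge_{1\leq i<j\leq m}\dist(y_i,y_j)>2t\ \land\bigwedge_{1\leq j\leq m}\lambda(y_j)\Big),
\end{equation}
in which $\lambda(y)$ depends only on the $t$-neighbourhood of $y$. The rewriting may raise the quantifier rank, and this is an obstacle for algorithms that apply it recursively.

For model checking on nowhere dense classes, Grohe, Kreutzer, and Siebertz~\cite{GKS17} therefore added distance atoms to the logic and proved a locality theorem that preserves a suitable rank. Much simpler theorems of this kind were found by Grohe and Schweikardt~\cite{GS26}, using games, and independently by Dreier and Toru\'nczyk~\cite{DT26}, using syntactic rewriting. Van Bergerem, Grohe, Lenz, and Schweikardt~\cite{BGLS26} then obtained a rank-preserving Gaifman normal form for $\ngFOW$, a logic that can also compare and aggregate weights. Their result, stated below as \cref{thm:main}, is the subject of this paper.

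The proof in~\cite{BGLS26} rests on three main inductions. The first shows that a syntactically defined class of formulas is local. The second and longest provides Feferman--Vaught decompositions~\cite{FV59} for this class. It works with sets of mutually exclusive pairs of formulas and has a case for each kind of quantifier. The third builds the normal form and goes through the quantifiers again. The proof in~\cite{DT26}, which concerns first-order logic and larger radii, has the same architecture. The earlier normal forms for modulo counting and for weights~\cite{KS18,BS21} also rely on Feferman--Vaught decompositions.

We replace the three inductions by one, with a stronger hypothesis. Call a formula \emph{connected} if it is false whenever its free variables can be split into two distant groups. Up to negation, atoms are connected, and we show that all local formulas of the normal form can be chosen connected. This simplifies the argument in three places.
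\begin{itemize}
\item To separate distant variables, it suffices to replace by $\false$ every connected formula that mentions both groups. This substitution does the work of the decomposition lemma.
\item A sum over a Boolean combination is an integer combination of sums over conjunctions. A non-zero value of a sum over a conjunction of connected formulas is again a local and connected condition. So aggregation needs no division into near and far tuples.
\item For a far existential witness we need only two one-sided implications (\cref{lem:scatter}), in place of an exact characterisation with a case analysis.
\end{itemize}

Several ingredients come from earlier work. \Cref{lem:scatter} is a reorganisation of the counting argument in~\cite[Section~5]{BGLS26}. The distances at which scattered sets are compared, and the formulas that express the comparison, are taken from there, and the use of scattered sets goes back to Gaifman. Splitting a tuple into the components of its distance graph is a standard device, and~\cite[Theorem~7.1]{GS26} derives a componentwise normal form for first-order logic as a refinement of the ordinary one. Inclusion--exclusion is used to reduce counting to connected patterns in~\cite{KS17,GS18,BS26}. Our contribution is to make connectedness the induction hypothesis, which to our knowledge has not been done before.

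\Cref{sec:prelim,sec:logic} fix notation and recall the logic. \Cref{sec:gaifman} states and proves the theorem, without using any result of the papers above. \Cref{sec:outlook} records some consequences of the proof.

\section{Preliminaries}\label{sec:prelim}

We write $\NN$ for the non-negative integers, $[m,n]$ for $\{m,\dots,n\}$, and $[n]$ for $[1,n]$. We fix a finite relational signature $\sigma$, in which arity $0$ is allowed. A structure $\A$ has a finite non-empty universe $A$, and $\A[X]$ is its substructure induced on a non-empty set $X\subseteq A$.

Distances are measured in the \emph{Gaifman graph}, which joins two distinct elements if they occur in a common tuple of a relation. The distance between two sets is the least distance between their elements, and it is $\infty$ if one of them is empty. The set $N_t(X)$ consists of the elements at distance at most $t$ from $X$. Each edge of a path of length at most $t$ from $a$ is witnessed by a tuple inside $N_t(a)$. This gives the second half of the following fact.
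\begin{description}
\item[(P1)] Passing from $\A$ to $\A[X]$ does not decrease distances. If $N_t(a)\subseteq X$, then $N_t(a)$ is the same set in both structures.
\end{description}
A set is \emph{$t$-scattered} if its elements have pairwise distance greater than $t$. The largest size of a $t$-scattered subset of $X$ is denoted by $\sca_t(X)$.

\section{First-Order Logic on Weighted Structures}\label{sec:logic}

The definitions follow~\cite{BS21,BGLS26}. Fix a collection of abelian groups and rings, a collection of predicates on them, and a finite set of \emph{weight symbols}. Each weight symbol $\w$ has an arity $\ell\in\NN$ and a \emph{range} $S$, which is one of the groups or rings.

A \emph{weighted structure} $\A$ interprets $\w$ by a function $\w^\A\colon A^\ell\to S$, subject to the \emph{locality condition}: a tuple of non-zero weight has at most one distinct entry, or all its entries occur in one tuple of a relation. In $\A[X]$, a tuple keeps its weight if the locality condition in $\A[X]$ permits this, and has weight $0$ otherwise. (This convention is implicit in~\cite{BGLS26}, where weight atoms are noted to be $1$-local but not $0$-local.) Thus $\A[X]$ is again a weighted structure, and we have:
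\begin{description}
\item[(P2)] The entries of a tuple of non-zero weight have pairwise distance at most $1$. If $X$ contains the $1$-neighbourhoods of the entries of $\bar b$, then $\bar b$ has the same weight in $\A$ and in $\A[X]$.
\end{description}
From now on, all structures are weighted.

\emph{Terms} are formed from constants $s\in S$ and expressions $\w(\bar y)$ by the operations of $S$. Here and below, the variables in a tuple $\bar y$ are distinct. The \emph{atoms} of $\ngFOW$ are
\begin{itemize}
\item the first-order atoms $\true$, $\false$, $x{=}y$, and $R(z_1,\dots,z_m)$ for $R\in\sigma$;
\item the distance atoms $\dist(x,y)\leq e$ for $e\in\NN$;
\item the weight atoms $(s=\w(\bar y))$;
\item the guarded comparisons $\big(\mathsf P(t_1,\dots,t_m)\land\bigwedge_y\dist(x,y)\leq e\big)$, where $\mathsf P$ is a predicate and $y$ ranges over all variables of the terms $t_1,\dots,t_m$ other than $x$.
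\end{itemize}
Formulas are built from atoms by Boolean connectives, existential quantification, and \emph{aggregation} $\big(s=\sum\w(\bar y).\psi\big)$. Aggregation binds $\bar y$ and requires the range $S$ of $\w$ to be finite. It says that the weights of the tuples $\bar y$ satisfying $\psi$ add up to $s\in S$. The \emph{quantifier rank} $\qr$ counts nested existential quantifiers and aggregations. For algorithms, the finite ranges are given by their addition tables, and the constants $0$ can be recognised.

Once a structure and an assignment are fixed, we let a variable also denote its value. We call $\phi$ \emph{$r$-local} if it has the same truth value in $\A$ and in $\A[X]$, for every $\A$, every assignment, and every non-empty $X\subseteq A$ that contains $N_r(\free(\phi))$. Taking for $X$ the $r$-neighbourhood of a tuple containing the free variables gives $r$-locality in the usual sense. A formula is \emph{local} if it is $r$-local for some $r$. Clearly, $r$-locality survives Boolean combinations and an increase of $r$. Atoms without free variables are $0$-local.

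\section{A Rank-Preserving Gaifman Normal Form for \texorpdfstring{$\ngFOW$}{ngFOW+}}\label{sec:gaifman}

Let $x_1,x_2,\dots$ list the variables, and let $\omega$ be the maximum of $1$ and the arities of the weight symbols. For $q,k,d\in\NN$, put
\[
 \rad(0,k,d)\deff\max\{d,1\}
 \qquad\text{and}\qquad
 \rad(q{+}1,k,d)\deff 4k\cdot\rad(q,k{+}\omega,d).
\]
The fragments $\F(q,k,d)$ of~\cite{BGLS26} contain only formulas whose free variables are among $x_1,\dots,x_k$. Of these, $\F(0,k,d)$ contains the quantifier-free ones in which all distance bounds are at most $d$. With $r\deff\rad(q{+}1,k,d)$ and $\rho\deff\rad(q,k{+}\omega,d)$, the fragment $\F(q{+}1,k,d)$ contains the Boolean combinations of formulas of the following five types, where $\psi\in\F(q,k{+}\omega,d)$ and $i,j\in[k]$:
\begin{enumerate}[(i)]
\item $\psi$;
\item $\dist(x_i,x_j)\leq e$ with $e\leq r$;
\item $\exists x_{k+1}\big(\dist(x_i,x_{k+1})\leq e\land\psi\big)$ with $e\leq r-\rho$;
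\item $\exists x_{k+1}\,\psi$;
\item $\big(s=\sum\w(x_{k+1},\dots,x_{k+\ell}).\psi\big)$, where $\w$ has arity $\ell$ and a finite range.
\end{enumerate}
Only variables of index greater than $k$ are bound in $\F(q,k,d)$, so this fragment is closed under permuting $x_1,\dots,x_k$. We use this without comment to rename free variables.

Let $q\geq1$. A \emph{basic local sentence for $\F(q,k,d)$} is a sentence~\eqref{eq:bl} in which $\lambda(x_1)\in\F(q{-}1,k{+}\omega,d)$ is $t$-local. Its \emph{width} is $m\geq1$ and its \emph{inner distance} is $2t$. A \emph{local aggregation sentence for $\F(q,k,d)$} is a sentence $\big(s=\sum\w(x_1,\dots,x_\ell).\lambda\big)$ in which $\ell\geq1$ and $\lambda\in\F(q{-}1,k{+}\omega,d)$ is local. In both cases we call $\lambda$ the \emph{inner formula}. A Boolean combination of such sentences and of local formulas from $\F(q,k,d)$ is in \emph{Gaifman normal form for $\F(q,k,d)$}. For $q=0$, only the local formulas are available.

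\begin{theorem}[van Bergerem, Grohe, Lenz, and Schweikardt~\cite{BGLS26}]\label{thm:main}
Given $q,k,d\in\NN$ and $\phi\in\F(q,k,d)$, one can compute an equivalent formula $\phi'$ in Gaifman normal form for $\F(q,k,d)$, with $\free(\phi')=\free(\phi)$, such that
\begin{enumerate}[(a)]
\item its local formulas are $\rad(q,k,d)$-local and have quantifier rank at most $\qr(\phi)$;
\item its inner formulas are $\rad(q{-}1,k{+}\omega,d)$-local and have quantifier rank at most $\qr(\phi)-1$;
\item its basic local sentences have width at most $k+1+(q{-}1)\omega$ and inner distance at most $\rad(q,k,d)+2\rad(q{-}1,k{+}\omega,d)$.
\end{enumerate}
\end{theorem}

We prove a stronger statement. For finite sets $U,V$ of variables, let $\dist(U;V)>r$ be the conjunction of the formulas $\neg\dist(u,v)\leq r$ for $u\in U$ and $v\in V$, and let
\[
 \conn_r(U)\ \deff\bigwedge_{\emptyset\neq V\subsetneq U}\neg\big(\dist(V;U\setminus V)>r\big).
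\]
This formula says that the \emph{$r$-graph} on $U$, which joins variables at distance at most $r$, is connected. A formula $\gamma$ is \emph{$r$-connected} if it implies $\conn_r(\free(\gamma))$.

\begin{definition}
Fix $d$. A \emph{$(q,k)$-block} is a formula in $\F(q,k,d)$ that has a free variable and is both $\rad(q,k,d)$-local and $\rad(q,k,d)$-connected. A \emph{$(q,k)$-piece} is
\begin{itemize}
\item a $(q,k)$-block or an atom without free variables, or
\item a basic local or local aggregation sentence for $\F(q,k,d)$ that obeys the bounds on locality, width, and inner distance in \cref{thm:main}(b) and~(c).
\end{itemize}
The \emph{rank} of a piece is its quantifier rank in the first case, and one more than the quantifier rank of its inner formula in the second.
\end{definition}

\begin{theorem}\label{thm:blocks}
Given $q,k,d\in\NN$ and $\phi\in\F(q,k,d)$, one can compute an equivalent Boolean combination of $(q,k)$-pieces that have rank at most $\qr(\phi)$ and free variables in $\free(\phi)$.
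\end{theorem}

This implies \cref{thm:main}, because free variables that were lost can be restored by adding conjuncts $x{=}x$. The proof of \cref{thm:blocks} uses two lemmas. The first only compares parameters.

\begin{lemma}\label{lem:lift}
A $(q,k{+}\omega)$-piece with free variables among $x_1,\dots,x_k$ is a $(q{+}1,k)$-piece.
\end{lemma}
\begin{proof}
Let $\rho\deff\rad(q,k{+}\omega,d)$. For atoms without free variables there is nothing to show. A block lies in $\F(q{+}1,k,d)$ by~(i). As it has a free variable, $k\geq1$, and so $\rho\leq\rad(q{+}1,k,d)$.

For the remaining sentences, put $\rho'\deff\rad(q{-}1,k{+}2\omega,d)\leq\rho/4$. The inner formula has its free variables among $x_1,\dots,x_\omega$, so it lies in $\F(q,k{+}\omega,d)$ by~(i). It is $\rho'$-local and hence $\rho$-local. Both bounds on the width equal $k+1+q\omega$, and the inner distance is at most $\rho+2\rho'\leq2\rho$.
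\end{proof}

The second lemma detects an element of a set $B$ that is far from a small set $Z$.

\begin{lemma}\label{lem:scatter}
Let $k,\rho\in\NN$, let $B$ and $Z$ be sets of elements of a structure with $|Z|\leq k$, and let $C\deff Z\cap N_\rho(B)$. Consider the condition
\begin{equation}\label{eq:far}
 \sca_{(4c+2)\rho}(B)>\sca_{4c\rho}(C)\quad\text{for some }c\in[0,k].
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{eq:far} holds, then some $b\in B$ has $\dist(b,Z)>\rho$.
\item If some $b\in B$ has $\dist(b,Z)>(4k{-}1)\rho$, then \eqref{eq:far} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving each element of a $(t{+}2\rho)$-scattered set by at most $\rho$, where $t\geq0$, yields a $t$-scattered set of the same size.

(a) If $B\subseteq N_\rho(Z)$, every element of $B$ can be moved into $C$ in this way, so \eqref{eq:far} fails.

(b) Let $c\in[k]$, and move a largest $4c\rho$-scattered subset of $C$ into $B$. The result is $(4c{-}2)\rho$-scattered. It lies in $N_\rho(Z)$, so its distance from $b$ exceeds $(4k{-}2)\rho$, and we can add $b$ to it. Hence $\sca_{(4c-2)\rho}(B)>\sca_{4c\rho}(C)$. If \eqref{eq:far} failed, we would get
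\[
 k\geq\sca_0(C)\geq\sca_{2\rho}(B)>\sca_{4\rho}(C)\geq\sca_{6\rho}(B)>\dots>\sca_{4k\rho}(C)\geq\sca_{(4k+2)\rho}(B)\geq1.
\]
This is impossible, since $k$ of these inequalities between integers are strict.
\end{proof}

\begin{proof}[Proof of \cref{thm:blocks}]
We use induction on $q$, for all $k$ at once. The assertion is preserved by Boolean combinations. So we only need to treat atoms for $q=0$, and the types (i)--(v) in the step.

\proofsubparagraph{Base case.}
Consider an atom in $\F(0,k,d)$ that has a free variable. It is $\max\{d,1\}$-local by (P1) and (P2). If it is true, then all its free variables are within distance $\max\{d,1\}$ of one of them, so it is a block. The only exception is the atom $(0=\w(\bar y))$, and here the negation is a block by (P2).

\proofsubparagraph{Induction step.}
Let $\phi\in\F(q{+}1,k,d)$, and put
\[
 \rho\deff\rad(q,k{+}\omega,d)\geq1\qquad\text{and}\qquad r\deff\rad(q{+}1,k,d)=4k\rho.
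\]
Type~(i) is settled by the induction hypothesis and \cref{lem:lift}. A formula of type~(ii) is a block, by (P1).

In the other cases, write $\phi=Q\bar y\,\psi$, where $Q\bar y$ is the guarded existential quantifier, the plain one, or the aggregation. Replace $\psi$ by the Boolean combination of $(q,k{+}\omega)$-pieces that the induction hypothesis provides. If one of these pieces $\chi$ has no free variable in $\bar y$, then
\[
 Q\bar y\,\psi\ \equiv\ \big(\chi\land Q\bar y\,\psi[\chi/\true]\big)\lor\big(\neg\chi\land Q\bar y\,\psi[\chi/\false]\big),
\]
and $\chi$ is a $(q{+}1,k)$-piece by \cref{lem:lift}. After repeating this step, we may assume that
\begin{quote}
$\psi$ is a Boolean combination of $\true$, $\false$, and $(q,k{+}\omega)$-blocks $\gamma_1,\dots,\gamma_n$, each of which has a free variable in $\bar y$.
\end{quote}
This reduction neither raises the quantifier rank of $\phi$ nor adds free variables to it. Every Boolean combination of the $\gamma_j$ is $\rho$-local and lies in $\F(q,k{+}\omega,d)$. The quantified bodies and inner formulas of all pieces built below are such combinations, so these pieces have rank at most $\qr(\phi)$.

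Let $Z\deff\free(\phi)$. Then $|Z|\leq k$, and $r\geq4\rho$ unless $Z=\emptyset$. Since $\gamma_j$ is $\rho$-connected and has a free variable outside $Z$, we have the following.
\begin{description}
\item[$(*)$] If $\gamma_j$ is true and has a free variable in $V\subseteq Z$, then $\dist(V,\free(\gamma_j)\setminus V)\leq\rho$.
\end{description}
For $U\subseteq Z$, obtain $\psi_U$ from $\psi$ by substituting $\false$ for every $\gamma_j$ that has a free variable in $Z\setminus U$. Taking $V=Z\setminus U$ in $(*)$ shows that
\begin{equation}\label{eq:sep}
 \psi\text{ and }\psi_U\text{ have the same truth value whenever }\dist(Z\setminus U,\;U\cup\bar y)>\rho.
\end{equation}

\proofsubparagraph{Case (iii):}
$\phi=\exists y\,(\dist(x,y)\leq e\land\psi)$ with $e\leq r-\rho$. We claim that
\[
 \phi\ \equiv\bigvee_{\{x\}\subseteq U\subseteq Z}\big(\dist(U;Z\setminus U)>r\ \land\ \theta_U\big),
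 \quad\text{where}\quad
 \theta_U\deff\conn_r(U)\land\exists y\,\big(\dist(x,y)\leq e\land\psi_U\big).
\]
Indeed, $\dist(U;Z\setminus U)>r$ and $\conn_r(U)$ both hold exactly if $U$ is the component of $x$ in the $r$-graph on $Z$. For this $U$, every $y\in N_e(x)$ has distance greater than $r-e\geq\rho$ from $Z\setminus U$, so \eqref{eq:sep} applies.

The distance atoms in the disjunction are blocks, and so is $\theta_U$. It lies in $\F(q{+}1,k,d)$, has $U$ as its set of free variables, and is $r$-connected by its first conjunct. For locality, let $X\supseteq N_r(U)$. By (P1), $\conn_r(U)$ has the same truth value in $\A$ and $\A[X]$, and $y$ ranges over the same set $N_e(x)$ in both. For these $y$ we have $N_\rho(y)\subseteq X$, so $\psi_U$ also has the same truth value in both.

\proofsubparagraph{Case (iv):}
$\phi=\exists y\,\psi$. The formula $\beta(y)\deff\psi_\emptyset$ has no free variable other than $y$. By~\eqref{eq:sep}, it agrees with $\psi$ whenever $\dist(y,Z)>\rho$. Let $B$ be the set that $\beta$ defines, and let $C\deff Z\cap N_\rho(B)$. For $c\in[0,k]$ and $m\in[k{+}1]$, the formulas
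\begin{align*}
 \xi_{c,m}&\deff\exists y_1\cdots\exists y_m\Big(\bigwedge_{i<j}\dist(y_i,y_j)>(4c{+}2)\rho\ \land\ \bigwedge_{j}\beta(y_j)\Big),\\
 \eta_{c,m}&\deff\bigvee_{\substack{U\subseteq Z\\|U|=m}}\Big(\bigwedge_{\substack{u,v\in U\\u\neq v}}\dist(u,v)>4c\rho\ \land\ \bigwedge_{u\in U}\exists y\,\big(\dist(u,y)\leq\rho\land\beta(y)\big)\Big)
\end{align*}
express $\sca_{(4c+2)\rho}(B)\geq m$ and $\sca_{4c\rho}(C)\geq m$, respectively. As $|C|\leq k$, the formula $\zeta\deff\bigvee_{c,m}(\xi_{c,m}\land\neg\eta_{c,m})$ expresses condition~\eqref{eq:far}. We claim that
\begin{equation}\label{eq:exists}
 \phi\ \equiv\ \zeta\ \lor\ \bigvee_{x\in Z}\exists y\,\big(\dist(x,y)\leq r-\rho\land\psi\big).
\end{equation}
If $\zeta$ holds, \cref{lem:scatter}(a) gives a $y\in B$ with $\dist(y,Z)>\rho$, and this $y$ satisfies $\psi$. The other disjuncts obviously imply $\phi$. Conversely, let $y$ satisfy $\psi$. If $y$ witnesses none of the disjuncts for $x\in Z$, then $\dist(y,Z)$ exceeds $r-\rho=(4k{-}1)\rho$. It then also exceeds $\rho$, since $k\geq1$ or $Z=\emptyset$. Hence $y\in B$, and $\zeta$ holds by \cref{lem:scatter}(b).

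Each $\xi_{c,m}$ is a $(q{+}1,k)$-piece: its inner formula is $\rho$-local, its width is at most $k+1$, and its inner distance $2(2c{+}1)\rho$ lies between $2\rho$ and $r+2\rho$. The rest of the right-hand side of~\eqref{eq:exists} consists of distance atoms of type~(ii) and of formulas treated in Case~(iii).

\proofsubparagraph{Case (v):}
$\phi=\big(s=\sum\w(\bar y).\psi\big)$, where $\w$ has the finite range $S$. If $\bar y$ is empty, then $n=0$, and $\phi$ is equivalent to $(s=\w())$, to $\true$, or to $\false$. So let $\bar y$ be non-empty.

View truth values as the integers $0$ and $1$. Rewrite $\neg a$ as $1-a$ and $a\lor b$ as $a+b-ab$, and multiply out using $a^2=a$. This gives integers $c_M$ with $\psi=\sum_{M\subseteq[n]}c_M\pi_M$, where $\pi_M\deff\bigwedge_{j\in M}\gamma_j$. Therefore, in the abelian group $S$,
\[
 \sum\w(\bar y).\psi\ =\ \sum_{M\subseteq[n]}c_M\cdot\Big(\sum\w(\bar y).\pi_M\Big).
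\]
As $S$ is finite, $\phi$ is equivalent to a Boolean combination of formulas
\[
 \theta\deff\Big(t=\sum\w(\bar y).\pi_M\Big)\qquad\text{with }t\in S\setminus\{0\};
\]
the value $0$ is expressed by excluding all other values. Let $U\deff\free(\theta)$. If $U=\emptyset$, then $\theta$ is a local aggregation sentence with a $\rho$-local inner formula, and hence a piece. Otherwise $r\geq2\rho+1$, and we show that $\theta\in\F(q{+}1,k,d)$ is a block.

Call a value of $\bar y$ \emph{active} if it has non-zero weight and satisfies $\pi_M$. By (P2), the entries of an active $\bar y$ have pairwise distance at most $1$. Every variable of $U$ is free in a conjunct of $\pi_M$, so $(*)$ shows that an active $\bar y$ satisfies
\begin{equation}\label{eq:active}
 \dist\big(V,\;(U\setminus V)\cup\bar y\big)\leq\rho\qquad\text{for every non-empty }V\subseteq U.
\end{equation}

For connectedness, suppose that $\theta$ holds. Since $t\neq0$, there is an active $\bar y$. Split $U$ into non-empty parts $V$ and $V'$. By~\eqref{eq:active}, the parts are within distance $\rho$ of each other, or both are within distance $\rho$ of $\bar y$. In either case $\dist(V,V')\leq2\rho+1\leq r$.

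For locality, let $X\supseteq N_r(U)$, and let $\bar y$ be active in $\A$ or in $\A[X]$. By~\eqref{eq:active} for $V=U$, applied in that structure, all entries of $\bar y$ are within distance $\rho+1$ of $U$. By (P1), this holds in $\A$ in both cases, so $N_\rho(\bar y)\subseteq X$. By (P2) and the $\rho$-locality of $\pi_M$, the tuple $\bar y$ is active in both structures and has the same weight in both. So the two sums are equal.

\smallskip
Each step above is an explicit rewriting of formulas, so the induction also provides the algorithm.
\end{proof}

\section{Applications and Outlook}\label{sec:outlook}

First-order logic with distance atoms is the case of \cref{thm:main} without weight symbols, and for it Case~(v) can be skipped. Modulo counting corresponds to unary weights with constant value $1$ in $\mathbb Z/m\mathbb Z$. Since all bounds are unchanged, the corollaries for these two logics and the model-checking algorithm in~\cite{BGLS26} can be based on the present proof as they stand.

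The proof also yields the syntactic refinement in~\cite[Section~5]{BGLS26}. There, local formulas may not use rule~(iv), and each aggregation in them must have a body of the form $\lambda\land\neg(\dist(U;\bar y)>\rho)$, with a non-empty set $U$ of its free variables and the guard written as a disjunction of distance atoms. Our blocks never use rule~(iv). By $(*)$, the body $\pi_M$ of each aggregation block already implies the guard, which can thus be added without changing meaning or rank. The sentences we construct have exactly the shapes permitted there. Omitting the guards has a small advantage for $d=0$: then $\rad(0,k,0)=1$, but the atom $\dist(x,y)\leq1$ does not belong to $\F(0,k,0)$. Our unguarded blocks lie in $\F(q,k,d)$ in this boundary case too.

Finally, \cref{thm:blocks} contains a decomposition result. Once the $\rad(q,k,d)$-graph on $\free(\phi)$ is specified, every block that meets two of its components is false. So $\phi$ reduces to sentences and to local formulas of the same fragment that each speak about a single component. For first-order logic, a normal form of this kind is given in~\cite[Theorem~7.1]{GS26} and applied to counting in~\cite{BS26}. Its availability for $\ngFOW$ may help in extending those algorithms to suitable classes of weighted structures.

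\end{document}
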